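\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Sets with many solutions to $x+2y=3z$]{The maximal number of solutions to $x+2y=3z$ in a set of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that a set of $n$ integers contains at most $(\frac13+o(1))n^2$ solutions to $x+2y=3z$. An interval attains this bound. This confirms a conjecture of Aaronson, and determines asymptotically the largest number of affine copies of $\{0,1,3\}$ in such a set.

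Aaronson also showed that, for every $\eps>0$, some equation in three variables has at most $(\frac1{12}+\eps)n^2$ solutions in every large set of $n$ integers. We show that its coefficients may be taken to be polynomial in $1/\eps$.
\end{abstract}

\maketitle

\section{Introduction}

Fix nonzero integers $a_1,a_2,a_3$. We study how many solutions the equation
\begin{equation}\label{eq}
a_1x_1+a_2x_2+a_3x_3=0
\end{equation}
can have in a set of integers of a given size.

\begin{definition}
For a finite set $S\subseteq\Z$, write $T(S)$ for the number of solutions to \eqref{eq} in $S^3$, and put $\gamma_{a_1,a_2,a_3}=\limsup_{|S|\to\infty}T(S)/|S|^2$.
\end{definition}

The rearrangement inequalities of Hardy and Littlewood \cite{HLP} give $\gamma_{1,1,\pm1}=\frac34$. Green and Sisask \cite{GS} and Lev and Pinchasi \cite{LP} showed that $\gamma_{1,-2,\pm1}=\frac12$. Aaronson \cite{Aa} proved that $\gamma_{a_1,a_2,a_3}\geq\frac1{12}$ always, and his main theorem says that no larger constant works for all coefficients.

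To our knowledge, no exact value has been found for coprime coefficients with $|a_1a_2a_3|>2$. The best known open case is $x+2y=3z$, whose nonconstant solutions are the affine copies of $\{0,1,3\}$. Following a question of Ganguly, Aaronson conjectured that $\gamma_{1,2,-3}=\frac13$; this is Problem 24 in Green's list \cite{Gr}. The best previous upper bound is $\frac{47}{122}=0.385\ldots$, due to Korsky \cite{Ko}. Our main theorem is the conjecture.

\begin{theorem}\label{main}
For every choice of signs, $\gamma_{\pm1,\pm2,\pm3}=\frac13$. In particular, the largest number of affine copies of $\{0,1,3\}$ in a set of $n$ integers is $(\frac13+o(1))n^2$.
\end{theorem}

The lower bound comes from an interval centred at $0$, so only the upper bound needs proof. We do not determine the exact maximum for a given $n$.

We also sharpen the main theorem of \cite{Aa}. As noted in \cite{RSXZZ}, its proof gives $\gamma_{1,M,M+1}\leq\frac1{12}+O((\log M)^{-c})$ for some $c>0$. With other coefficients we obtain a power saving.

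\begin{theorem}\label{rate}
For every integer $M\geq2$, we have $\gamma_{1,M,M^4}\leq\frac1{12}+\frac32M^{-1/3}$.
\end{theorem}

Only the exponent can be improved here. Indeed, let $H=\max|a_i|$. Aaronson's example is the union of $a_2a_3\cdot I$, $a_1a_3\cdot I$ and $a_1a_2\cdot I$ for a long centred interval $I$. The first two sets share at least $|I|/H-O(1)$ elements, whence $\gamma_{a_1,a_2,a_3}\geq\frac1{12}+\frac1{18H}$.

In Section \ref{s2} we pass to weighted counts in cyclic groups, a reduction due to Ran\dj elovi\'c, Shao, Xu, Zhang and Zhou \cite{RSXZZ}, and record a compression lemma. In Section \ref{s3} we prove Theorem \ref{main} by compressing the $2$-part of the group and rearranging the odd part. Each step leaves correction terms which cancel when summed. Telescoping corrections, along residue classes modulo powers of $3$, also appear in \cite{Ko}. What remains is an inequality in nine real variables, which we prove by hand in Section \ref{s4}. Section \ref{s5} contains the proof of Theorem \ref{rate}.

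\subsection*{Notation}
We write $x_+=\max(x,0)$, $a\cdot S=\{ax:x\in S\}$, and $\oplus$ for binary addition without carries. The additive energy $E(X,Y)$ counts solutions to $x+y=x'+y'$ with $x,x'\in X$ and $y,y'\in Y$. For a nonnegative function $F$ on a finite set, $|F|$ is the sum of its values. Its decreasing rearrangement $F^*$ is the step function on $(0,\infty)$ with steps of length $1$, extended by zero.

\section{Additive Combinatorial Lemmas}\label{s2}

For $A,B,C\geq0$, let $\Phi(A,B,C)$ be the area of the region $|\xi|\leq A/2$, $|\eta|\leq B/2$, $|\xi+\eta|\leq C/2$. If $A,B,C$ satisfy the triangle inequalities, then
\begin{equation}\label{phi}
\Phi(A,B,C)=\tfrac14\big(2AB+2BC+2CA-A^2-B^2-C^2\big).
\end{equation}
Otherwise $\Phi$ is the product of its two smallest arguments.

The following is the upper bound in \cite[Theorem 1.4]{RSXZZ}. We include a short proof, which uses almost-periodicity in place of arithmetic regularity.

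\begin{proposition}\label{reduce}
Suppose that, for all $q\geq1$ and all $f:\Z/q\Z\to[0,\infty)$,
\[
\frac1{|a_1a_2a_3|}\sum_{a_1u_1+a_2u_2+a_3u_3=0}\Phi\big(|a_1|f(u_1),|a_2|f(u_2),|a_3|f(u_3)\big)\leq\lambda|f|^2 .
\]
Then $\gamma_{a_1,a_2,a_3}\leq\lambda$.
\end{proposition}

\begin{proof}
Fix a small $\eps>0$ and let $S$ be large. The constants in $\ll$ may depend on $\eps$ and the $a_i$. The structure theorem of Green and Sisask \cite[Proposition 3.2]{GS}, in the form used in \cite{Aa}, gives $K=K(\eps)$ and a partition $S=S_0\cup\dots\cup S_n$ such that $E(S_0,S)\leq\eps^4|S|^3$, and $|S_i|\geq|S|/K$ and $|S_i-S_i|\leq K|S_i|$ for $i\geq1$. By Cauchy--Schwarz, as in \cite{Aa}, at most $3\eps|S|^2$ solutions meet $S_0$.

Link $i,j,l\geq1$ to one another if $S_i\times S_j\times S_l$ contains at least $\eps|S|^2/K^3$ solutions. In that case $E(a_1\cdot S_i,a_2\cdot S_j)\gg|S|^3$. Now \cite[Lemma 3.1(iv)]{GS} says that sets $X,Y$ of size $\asymp|S|$ with $|X-X|,|Y-Y|\ll|S|$ and $E(X,Y)\gg|S|^3$ satisfy $|X-Y|\ll|S|$. Applying this, and then the Pl\"unnecke--Ruzsa and Ruzsa triangle inequalities, we get $|S_i-S_j|\ll|S|$, and similarly for $S_l$. Hence the union $B$ of the sets in any connected component has $|B-B|\ll|B|$ and $|B|\gg|S|$. Moreover $T(S)\leq\sum_BT(B)+4\eps|S|^2$. It therefore suffices to show that $T(B)\leq(\lambda+O(\eps))|B|^2$.

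Croot and Sisask \cite{CS} proved that, if $X,Y\subseteq\Z$ are finite, $|Y-Y|\leq L|Y|$ and $|Y|\geq2(2L)^{9/\eps^2}$, then some integer $q\geq1$ satisfies
\[
\|1_X*1_Y(\cdot+q)-1_X*1_Y\|_2^2\leq\eps^2|X||Y|^2.
\]
Take $X=a_1\cdot B$ and $Y=a_2\cdot B$, and let $r(m)$ count the solutions to $\sum a_ib_i=m$ in $B^3$. By Cauchy--Schwarz, $|r(jq)-r(0)|\leq|j|\eps|B|^2$ for all $j\in\Z$.

For $u\in\Z/q\Z$, let $E_u$ be the union of the unit intervals centred at $b/q$, for $b\in B$ with $b\equiv u$. Let $f(u)$ be its measure, so that $|f|=|B|$. Then
\[
\sum_{\sum a_iu_i=0}\operatorname{area}\Big\{(\xi,\eta)\in E_{u_1}\times E_{u_2}:-\frac{a_1\xi+a_2\eta}{a_3}\in E_{u_3}\Big\}=\sum_j\kappa(j)r(jq),
\]
where $\kappa(j)$ is the area of $\{\theta\in[-\frac12,\frac12]^2:|j+a_1\theta_1+a_2\theta_2|<|a_3|/2\}$. The function $\kappa$ has bounded support and sums to $|a_3|$, so the right side is $|a_3|T(B)+O(\eps|B|^2)$. By the Riesz rearrangement inequality \cite[Chapter 10]{HLP}, each area on the left is at most $\Phi(|a_1|f(u_1),|a_2|f(u_2),|a_3|f(u_3))/|a_1a_2|$. The hypothesis completes the proof.
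\end{proof}

\begin{lemma}\label{bilinear}
Given $A_0,B_0,C_0\geq0$, there are $\lambda_1,\lambda_2,\lambda_3\geq0$ such that $\Phi(A,B,C)\leq\lambda_1AB+\lambda_2BC+\lambda_3CA$ everywhere, with equality at $(A_0,B_0,C_0)$.
\end{lemma}

\begin{proof}
If $A_0,B_0,C_0$ are not the sides of a nondegenerate triangle, one of $AB$, $BC$, $CA$ will do. Otherwise write them as $y+z$, $z+x$, $x+y$ with $x,y,z>0$, and let $\mathbf a,\mathbf b,\mathbf c$ be plane vectors of these lengths with sum zero. Wherever \eqref{phi} applies,
\[
xy\,\alpha\beta+yz\,\beta\gamma+zx\,\gamma\alpha-\Phi(\alpha A_0,\beta B_0,\gamma C_0)=\tfrac14|\alpha\mathbf a+\beta\mathbf b+\gamma\mathbf c|^2 .
\]
Elsewhere, the largest argument of $\Phi$ can be decreased until \eqref{phi} applies, without changing $\Phi$.
\end{proof}

Our last lemma uses a standard kind of compression. See \cite{EZ} for sumsets, and \cite{HRY} for counting solutions in $\mathbb F_2^k$.

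\begin{lemma}\label{compress}
Let $k\geq1$ and $X,Y,Z\subseteq\Z/2^k\Z$. The number of solutions to $\pm x\pm2y\pm3z=0$ in $X\times Y\times Z$, for fixed signs, is at most the number of nonnegative integers $x<|X|$, $y<|Y|$, $z<|Z|$ with $x\oplus z=\lfloor y/2\rfloor$.
\end{lemma}

\begin{proof}
Let $n(\alpha,\beta,\gamma)$ count the nonnegative $x<\alpha$, $y<\beta$, $z<\gamma$ with $x\oplus y\oplus z=0$. We claim that three sets of sizes $\alpha,\beta,\gamma$ in any abelian group of order $2^k$ contain at most $n(\alpha,\beta,\gamma)$ solutions to $x+y+z=0$. This is clear for $k\leq1$.

For $k\geq2$, split the sets into cosets of a subgroup of index $2$ and apply the induction hypothesis. This reduces the claim to the group $([0,2^k),\oplus)$. There, choose any hyperplane, and replace the part of each set in each of its two cosets by an initial segment of that coset. Deleting the lowest binary digit that occurs in the equation of the hyperplane is a linear map, and is an increasing bijection from each coset to $[0,2^{k-1})$. So, by induction, the replacement does not decrease the number of solutions. After finitely many replacements, no hyperplane changes the sets. Any two points lie in a common coset of some hyperplane, so the sets are then initial segments. This proves the claim.

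Finally, split $Y$ into sets of sizes $\lceil|Y|/2\rceil$ and $\lfloor|Y|/2\rfloor$ on each of which $y\mapsto2y$ is injective, and apply the claim to each.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

In this section $(a_1,a_2,a_3)=(\pm1,\pm2,\pm3)$. Put $\Psi(a,b,c)=\frac12\Phi(a,2b,3c)$. This is the area of the region $|\xi|\leq a/2$, $|\eta|\leq b/2$, $|\xi+2\eta|\leq3c/2$, so
\begin{equation}\label{cake}
\Psi(a,b,c)=\iint 1_{a>2|\xi|}\,1_{b>2|\eta|}\,1_{c>2|\xi+2\eta|/3}\,d\xi\,d\eta .
\end{equation}
For nonnegative functions on a cyclic group, define
\[
\sigma(F_1,F_2,F_3)=\sum_{\sum a_iu_i=0}\Psi\big(F_1(u_1),F_2(u_2),F_3(u_3)\big).
\]
By Proposition \ref{reduce}, it is enough to show that $\sigma(f,f,f)\leq|f|^2$ on every finite cyclic group.

For $p\geq c\geq0$, put
\begin{equation}\label{delta}
\delta(p,c)=\max_{0\leq s\leq c/2}\big(s(p-c)-2s^2\big)=\begin{cases}c(p-2c)/2,&c\leq p/3,\\ (p-c)^2/8,&c\geq p/3.\end{cases}
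\end{equation}
Thus $\delta(p,c)\geq0$ and $c(p-2c)/2\leq\delta(p,c)\leq(p-c)^2/8$. Also $\Psi(p,p,c)+\Psi(c,c,p)=2pc-\delta(p,c)$. Define
\[
\Delta(G)=\iint_{0<t<s}\delta\big(G^*(t),G^*(s)\big)\,dt\,ds .
\]

\begin{proposition}\label{odd}
Let $F\geq G\geq H\geq0$ be functions on a cyclic group of odd order. Then $\sigma(H,H,H)\leq|H|^2$, and
\begin{multline*}
\sigma(G,H,F)+\sigma(F,H,G)+\sigma(H,F,H)+\sigma(H,G,H)\\
\leq2|H|(|F|+|G|)+\Delta(G)-4\Delta(H).
\end{multline*}
\end{proposition}

We first explain why this suffices.

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{odd}]
Write the group as $\Z/2^k\Z\times\Z/m\Z$ with $m$ odd. Above each point of $\Z/m\Z$, sort the $2^k$ values of $f$ into decreasing order. This gives functions $f_0\geq f_1\geq\dots\geq f_{2^k-1}$ on $\Z/m\Z$. Applying Lemma \ref{compress} to the level sets in \eqref{cake}, we obtain
\begin{equation}\label{nim}
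\sigma(f,f,f)\leq\sum_{x\oplus z=\lfloor y/2\rfloor}\sigma(f_x,f_y,f_z).
\end{equation}
For $\mu$ a power of $2$, put $D(\mu)=2\mu\sum_{\mu\leq v<2\mu}\Delta(f_v)$. Fix such a $\mu$ with $2\leq\mu<2^k$. Let $B=[0,\mu)$ and $L=[\mu,2\mu)$, and put $m_B=\sum_{u\in B}|f_u|$ and $m_L=\sum_{v\in L}|f_v|$. The triples in \eqref{nim} whose largest entry lies in $L$ are of three kinds.

(i) $y\in L$ and $x,z\in B$. For $y=v$, these are $(u',v,u)$ and $(u,v,u')$, where $u<\mu/2$ and $u'=u\oplus\lfloor v/2\rfloor$. As $u$ varies, $u'$ runs through $[\mu/2,\mu)$.

(ii) $y\in B$ and $x,z\in L$. For fixed $y$, the map $z\mapsto x$ is an involution of $L$. The functions $f_x$ and $f_z$ are comparable, so \eqref{cake} gives
\[
\sigma(f_x,f_y,f_z)+\sigma(f_z,f_y,f_x)\leq\sigma(f_x,f_y,f_x)+\sigma(f_z,f_y,f_z).
\]
Hence these triples contribute at most $\sum_{v\in L}\sum_{y\in B}\sigma(f_v,f_y,f_v)$.

Now apply Proposition \ref{odd} to $(f_u,f_{u'},f_v)$ and sum over $u<\mu/2$ and $v\in L$. The first two kinds together contribute at most $2m_Bm_L+D(\mu/2)-D(\mu)$.

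(iii) $x,y,z\in L$. There are $\mu^2$ such triples; choose one uniformly at random. Each of $(x,y)$ and $(y,z)$ is uniform on $L^2$, while $(x,z)$ is uniform among pairs from opposite halves of $L$. Fix a solution $(u_1,u_2,u_3)$ in $\Z/m\Z$, and put $a=f_x(u_1)$, $b=f_y(u_2)$ and $c=f_z(u_3)$. Then $\mathbb E ab=\mathbb Ea\,\mathbb Eb$ and $\mathbb Ebc=\mathbb Eb\,\mathbb Ec$. Since $f_v$ decreases with $v$, we also have $\mathbb Eac\leq\mathbb Ea\,\mathbb Ec$. Lemma \ref{bilinear} therefore gives $\mathbb E\Psi(a,b,c)\leq\Psi(\mathbb Ea,\mathbb Eb,\mathbb Ec)$. If $H$ is the mean of the $f_v$ over $L$, this kind contributes at most $\mu^2\sigma(H,H,H)\leq m_L^2$.

Summing over $\mu$, the terms $D$ telescope. We get $\sigma(f,f,f)\leq|f|^2+C$, where $C$ accounts for $D(1)$ and the triples in $\{0,1\}^3$, and is bounded in terms of $m$ and $\max f$. Finally, pull $f$ back to $\Z/2^{k+j}\Z\times\Z/m\Z$. This multiplies both $\sigma(f,f,f)$ and $|f|^2$ by $4^j$, and does not change $m$ or $\max f$. Letting $j\to\infty$ removes $C$.
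\end{proof}

To prove Proposition \ref{odd} we need a second correction term. Put
\[
\phi_h(w)=\max\big(0,\ \tfrac13w-\tfrac49h,\ \tfrac12w-\tfrac56h\big),
\]
which has breakpoints at $4h/3$ and $7h/3$. A \emph{state} is a triple $(f,g,h)$ of reals with $f\geq g\geq h\geq0$. For states $P=(f,g,h)$ and $P'=(f',g',h')$ with $P\geq P'$ in each coordinate, define
\begin{align*}
A(P,P')&=h'\phi_h(f)+(h-h')\Big(\phi_h(g')+\big(\phi_h(f')-\phi_h(g)\big)_+\Big),\\
W(p,a;z)&=\Psi(a,h,z)+\Psi(p,h',z)-\Psi(a,h',z).
\end{align*}

\begin{lemma}\label{point}
Let $P=(f,g,h)\geq P'=(f',g',h')\geq Q=(c,d,e)$ be states. Then
\begin{multline*}
W(g,g';c)+W(f,f';d)+\Psi(d,e,f)+\Psi(c,e,g)\\
+\Psi(h,f,e)+\Psi(e,c,h)+\Psi(h,g,e)+\Psi(e,d,h)\\
\leq2h(c+d)+2e(f+g)+\delta(g,d)-4\delta(h,e)\\
+A(P,P')-3A(P,Q)-2A(Q,Q).
\end{multline*}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{odd}, assuming Lemma \ref{point}]
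In a cyclic group of odd order, $u_3$ and either other variable determine the solution, while $u_1,u_2$ leave at most three choices. So sets of sizes $\alpha,\beta,\gamma$ contain at most $\min(\alpha\gamma,\beta\gamma,3\alpha\beta)$ solutions. Using the first two bounds in \eqref{cake} gives
\begin{equation}\label{diag}
\sigma(F_1,F_2,F_3)\leq\int_0^\infty\!\!\int_0^\infty\Psi\big(F_1^*(t),F_2^*(t),F_3^*(s)\big)\,dt\,ds .
\end{equation}
In particular, $\sigma(H,H,H)\leq|H|^2-\Delta(H)$.

To use all three bounds, put $u=\max(t,s/3)$. For fixed $s$, we have
\[
\int_0^\infty\big(1_{u<\alpha}1_{t<\beta}+1_{t<\alpha}1_{u<\beta}-1_{u<\alpha}1_{u<\beta}\big)\,dt=\min(\alpha,\beta)\,1_{s<3\max(\alpha,\beta)},
\]
and the integral of this over $0<s<\gamma$ is exactly $\min(\alpha\gamma,\beta\gamma,3\alpha\beta)$. Hence \eqref{diag} remains true with its integrand replaced by
\[
\Psi\big(F_1^*(u),F_2^*(t),F_3^*(s)\big)+\Psi\big(F_1^*(t),F_2^*(u),F_3^*(s)\big)-\Psi\big(F_1^*(u),F_2^*(u),F_3^*(s)\big).
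\]

Use this refinement for $\sigma(G,H,F)$ and $\sigma(F,H,G)$, and use \eqref{diag} for the other two terms. Write $P_t=(F^*(t),G^*(t),H^*(t))$, and interchange $s$ and $t$ on the region $t>s$. The sum of the four terms is then at most the integral over $0<t<s$ of the left side of Lemma \ref{point}, with $(P,P',Q)=(P_t,P_u,P_s)$. On the right side, the terms involving $A$ integrate to zero, because
\[
\iint_{t<s}A(P_t,P_u)\,dt\,ds=\int_0^\infty2tA(P_t,P_t)\,dt+3\iint_{t<s}A(P_t,P_s)\,dt\,ds .
\]
(These integrals are finite, since $A(P,0)=0$.) The remaining terms integrate to $2|H|(|F|+|G|)+\Delta(G)-4\Delta(H)$.
\end{proof}

\section{Proof of Lemma \ref{point}}\label{s4}

The lemma is trivial if $h=0$, so by homogeneity we take $h=1$. Write $\phi=\phi_1$, $Y=1-e$ and $\delta_e=\delta(1,e)$, and note that
\begin{equation}\label{de}
4\delta_e=2e-4e^2+\tfrac12(3e-1)_+^2\leq\tfrac12Y^2 .
\end{equation}
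Put $\ell(a,b,c)=ab-\Psi(a,b,c)$. The formula for $\Phi$ can be rewritten as
\begin{equation}\label{pollard}
\ell(a,b,c)=\max_{0\leq r\leq\min(a,2b)}\tfrac12r(a+2b-3c-r),
\end{equation}
which is a continuous form of Pollard's bound \cite{Po}. In particular, for $p\geq1$,
\begin{equation}\label{ell}
\ell(1,p,e)\geq r(p-1)+\tfrac12r(3Y-r)\qquad(0\leq r\leq1).
\end{equation}
The last term is largest at $r_0=\min(1,3Y/2)$, where it equals $Y^2+\delta_e$. Also $\Psi(1,p,e)\leq3e/2$, with equality if $e\leq\frac13$.

\subsection*{Eliminating the middle state}
For $0\leq t\leq2$, put $\pi(w,t)=(w-t)_+(1-t/2)$.

\begin{lemma}\label{far}
Let $\psi$ be nondecreasing, $\frac12$-Lipschitz and zero on $[0,1]$. If $p\geq\max(a,1)$ and $0\leq t\leq2$, then
\[
W(p,a;z)\leq\tfrac32t\min(z,p)+h'\psi(p)+(1-h')\psi(a)+\max_{w\leq p}\big(\pi(w,t)-\psi(w)\big).
\]
\end{lemma}

\begin{proof}
Let $w(\eta)=p$ for $|\eta|\leq h'/2$, and $w(\eta)=a$ otherwise. Then $W$ is the area of the region $|\eta|\leq\frac12$, $|\xi|\leq w(\eta)/2$, $|\xi+2\eta|\leq3z/2$. This is constant for $z\geq p$, so we may assume $z\leq p$.

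Delete the set $\{\xi>t/2,\ \eta\leq(1-t)/2\}$ and its negative. On each line $\xi+2\eta=\zeta$, what is left has $\eta$ confined to an interval of length $t/2$. Therefore
\[
W\leq\tfrac32tz+\int_{-1/2}^{(1-t)/2}(w(\eta)-t)_+\,d\eta .
\]
Subtract $\int_{-1/2}^{1/2}\psi(w(\eta))\,d\eta=h'\psi(p)+(1-h')\psi(a)$ from the last integral. If $t\geq1$, that integral runs over the part of $[-\frac12,\frac12]$ where $w$ is smallest, so the difference is at most the mean of $\pi(w(\eta),t)-\psi(w(\eta))$. If $t\leq1$, pair $\eta$ with $-\eta$. Since $(w-t)_+-2\psi(w)$ is nondecreasing in $w$, the difference is at most $\pi(p,t)-\psi(p)$.
\end{proof}

Apply this to $W(g,g';c)$ with $\psi=\phi$ and a parameter $t$, and to $W(f,f';d)$ with $\psi=(\phi-\phi(g))_+$ and a parameter $t'$. The terms involving $h'$ add up to $A(P,P')$. Bound $\Psi(d,e,f)$ and $\Psi(e,d,1)$ by $de$, and $\Psi(c,e,g)$ by $ce$. If $R$ is the left side of Lemma \ref{point} minus the right side, we obtain
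\begin{equation}\label{R}
R\leq\tfrac32\big(t\min(c,g)+t'd\big)-2Y(c+d)+M+N+3Y\chi+4\delta_e-\delta(g,d),
\end{equation}
where
\begin{align*}
\chi&=\phi(d)+(\phi(c)-\phi(g))_+\leq\phi(c),\qquad N=2e\phi_e(c)-\ell(e,c,1),\\
M&=\max_{w\leq g}\big(\pi(w,t)-\phi(w)\big)+\max_{g\leq w\leq f}\big(\pi(w,t')-\phi(w)\big)+\phi(g)\\
&\qquad+\Psi(1,g,e)+\Psi(1,f,e)-2e(f+g)+3e\phi(f).
\end{align*}
It remains to choose $t,t'\in[0,2]$ so that the right side of \eqref{R} is at most $0$.

\subsection*{Estimates for $M$ and $N$}
For $p\geq1$, define
\begin{align*}
V(p,t)&=\pi(p,t)+\Psi(1,p,e)-2pe,\\
U(p,t)&=\max_{w\leq p}\big(\pi(w,t)-\phi(w)\big)+\Psi(1,p,e)-2pe+3e\phi(p).
\end{align*}
Then
\begin{align}
M&\leq V(g,t)+U(f,t')&&\text{if $t\leq1$ or $g\leq\tfrac43$},\label{M1}\\
M&\leq U(g,t)+V(g,t')&&\text{if $e\leq\tfrac14$, $g\geq\tfrac43$ and $t'\geq\tfrac43-2e$}.\label{M2}
\end{align}
For \eqref{M1}, the first maximum in $M$ is attained at $w=g$. For \eqref{M2}, both $3\phi(w)-2w$ and $\pi(w,t')-\phi(w)+e(3\phi(w)-2w)$ are nonincreasing for $w\geq\frac43$.

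We can write $2e\phi_e(c)=\nu_0(c-e)-\nu_0^2/2-\kappa$, where $(\nu_0,\kappa)$ is one of $(0,0)$, $(2e/3,0)$ and $(e,e^2/6)$. For any $\nu\in[0,\nu_0]$, taking $r=\nu_0-\nu$ in \eqref{pollard} gives
\begin{equation}\label{N}
N\leq\nu(c-e)-\tfrac12\nu^2+(\nu_0-\nu)(\tfrac32Y-\nu)-\kappa .
\end{equation}
We use three consequences. First, taking $\nu=0$,
\begin{equation}\label{N0}
N\leq\tfrac32eY.
\end{equation}
Second, if $e\geq\frac12$ and $c\geq1$, then $\nu=\min(\nu_0,Y)$ gives
\begin{equation}\label{N1}
N\leq Y(c-1)+\max\big(\tfrac12Y^2,\ \tfrac12\nu_0Y-\kappa\big)\leq Y(c-\tfrac23),
\end{equation}
because $(\frac e2-\frac13)Y\leq\frac{e^2}6$. Third, with $\nu=\min(\nu_0,3Y/2)$, which we fix from now on,
\begin{equation}\label{N2}
N\leq\nu c-\nu e-\tfrac12\nu^2,\qquad 0\leq\nu\leq\min(e,\tfrac32Y).
\end{equation}

\begin{lemma}\label{Ubounds}
Let $p\geq1$.

\textup{(a)} If $e\geq\frac14$, then $U(p,\frac43Y)\leq-\delta_e-\frac19Y^2$.

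\textup{(b)} If $e\leq\frac14$ and $t_0=\frac23(2Y-\nu)$, then $U(p,t_0)-\nu e-\frac12\nu^2\leq-\frac12e+\frac12e^2$.

\textup{(c)} If $e\leq\frac14$ and $p\geq\frac43Y$, then $U(p,\frac43Y)\leq-\frac{13}{18}e+\frac89e^2$.
\end{lemma}

\begin{proof}
(a) Since $\frac43Y\leq1$, the maximum in $U$ is attained at $w=p$. Thus
\[
U(p,\tfrac43Y)=\tfrac43Y(p-1)+\tfrac89Y^2-\ell(1,p,e)+(2-3Y)\phi(p).
\]
If $Y\geq\frac23$, discard the last term and use \eqref{ell} with $r=1$. Otherwise put $\rho=1-\frac32Y$, and choose $\lambda\in\{0,\frac13,\frac12\}$ with $\phi(p)\leq\lambda(p-1)-\lambda^2$. Then \eqref{ell} with $r=\frac32Y+2\rho\lambda$ gives
\[
\ell(1,p,e)-2\rho\phi(p)\geq\tfrac32Y(p-1)+Y^2+\delta_e+2\rho(1-\rho)\lambda^2,
\]
which suffices.

(b), (c) Consider $t=\frac43-\theta$ with $\frac43e\leq\theta\leq2e$. For $1\leq p\leq t$ we have $U(p,t)\leq-e/2$. On the ranges $[t,\frac43]$, $[\frac43,\frac73]$ and $[\frac73,\infty)$, the slopes of $U(p,t)$ in $p$ are
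\[
\tfrac13+\tfrac\theta2-2e\geq0,\qquad\tfrac\theta2-e\leq0,\qquad(\tfrac\theta2-\tfrac16)_+-\tfrac e2\leq0 .
\]
So $U(p,t)\leq\frac13\theta+\frac12\theta^2-\frac76e$ for $p\geq t$. Taking $\theta=\frac43e$ gives (c). For (b), take $\theta=\frac13(4e+2\nu)$ and subtract $\nu e+\frac12\nu^2$. The result increases with $\nu\in[0,e]$, and equals $-\frac12e+\frac12e^2$ at $\nu=e$.
\end{proof}

\subsection*{The five cases}
Suppose for a moment that $e\leq\frac12$. As a function of $c$, the slope of $N$ is at most $e\leq Y$, and is at most $0$ for $c\geq2$, where $\ell(e,c,1)=ec-\frac32e$. So the right side of \eqref{R} is nonincreasing for $c\geq g$. We may therefore assume that $c\leq g$, and hence $\chi=\phi(d)$, whenever $e\leq\frac12$. The following cases are then exhaustive. We use \eqref{M1} in all of them except Case 4.

\medskip\noindent\textbf{Case 1: $e\geq\frac14$ and $\chi=0$.}
Take $t'=\frac43Y$, $s=\frac16Y$ and $t=\frac{11}9Y-\frac23\nu\in[0,1]$. As $s\leq d/2$, \eqref{delta} gives $\delta(g,d)\geq s(g-c)-2s^2$. With \eqref{N2}, the terms in $c$ and $d$ cancel, leaving $R\leq U(f,t')+4\delta_e+J$, where
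\[
J=V(g,t)-\nu e-\tfrac12\nu^2-sg+2s^2 .
\]
Put $\tau=t+\nu\leq\frac13+\frac89Y$. Expanding, we find that
\begin{equation}\label{J}
J=\tau(g-1)-\ell(1,g,e)+\tfrac56Y^2-\tfrac5{18}(\nu-\tfrac13Y)^2+(t-g)_+(1-\tfrac t2).
\end{equation}
Here the last term vanishes and $\tau\leq1$. By \eqref{ell} with $r=\max(\tau,r_0)$,
\[
\ell(1,g,e)\geq\tau(g-1)+Y^2+\delta_e-\tfrac1{18}(\nu-\tfrac56Y)_+^2 .
\]
So $J\leq-\delta_e-\frac16Y^2$. Lemma \ref{Ubounds}(a) and \eqref{de} now give $R\leq2\delta_e-\frac5{18}Y^2\leq0$.

\medskip\noindent\textbf{Case 2: $e\geq\frac12$ and $c\geq\frac43$.}
Take $t=0$ and $t'=\frac43Y$. We have $-2Yc+3Y\phi(c)+N\leq-2Y$, by \eqref{N1} if $c\leq\frac73$ and by \eqref{N0} if $c\geq\frac73$. By \eqref{ell} with $r=2Y$, we have $V(g,0)=2Yg-\ell(1,g,e)\leq2Y-Y^2$. Lemma \ref{Ubounds}(a) then gives $R\leq3\delta_e-Y^2\leq0$.

\medskip\noindent\textbf{Case 3: $e\leq\frac12$ and $\frac43\leq d\leq c\leq g$.}
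Take $t'=Y$. Since $\frac23\leq\frac12f-\phi(f)\leq\frac56$,
\[
U(f,Y)\leq(1-3e)\big(\tfrac12f-\phi(f)\big)-\tfrac12(1-e^2)+\tfrac32e\leq\tfrac13-\tfrac12eY .
\]
Also $4\delta_e\leq2e-\frac72e^2$, by \eqref{de}. We will choose $t\leq\frac23(1-2e)$ and $s\leq d/2$ with $s+t/2=1-2e$, and use $\delta(g,d)\geq s(g-d)-2s^2$, \eqref{N0} and $\Psi(1,g,e)\leq\frac32e$. Then $g$ cancels, and $c$ has a negative coefficient and may be replaced by $d$. This leaves
\[
R\leq(\tfrac32t+s-\tfrac52Y)d+3Y\phi(d)-t+\tfrac12t^2+2s^2+\tfrac13+\tfrac92eY .
\]
If $d\geq\frac73$, take $t=0$ and $s=1-2e$, to get $R\leq-\frac16-\frac{10}3e+\frac72e^2<0$. If $d\leq\frac73$, take $t=s=\frac23(1-2e)$, to get
\[
R\leq\tfrac16(1-11e)d-\tfrac59+\tfrac{49}{18}e\leq-\tfrac16+\tfrac5{18}e<0 .
\]

\medskip\noindent\textbf{Case 4: $e\leq\frac14$, $d\leq\frac43\leq g$ and $c\leq g$.}
Given $t_1\in[0,2]$, take $t=\min(t_0,t_1)$ and $t'=\max(t_0,t_1)$, so that \eqref{M2} applies. We have $c\geq d$, and $\pi(g,t)-\pi(w,t)$ is nonincreasing in $t$ for $w\leq g$. Hence the resulting bound does not decrease if we replace $(t,t')$ by $(t_0,t_1)$. By \eqref{N2} and Lemma \ref{Ubounds}(b),
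\[
R\leq\big[\tfrac32t_1d+\pi(g,t_1)-2d+3e\big]-2e(g-d)-\tfrac72e^2-\delta(g,d).
\]

Suppose first that $3e\geq2d$, so that $d\leq\frac38$. Take $t_1=\min(g,2)$, for which the bracket is at most $\frac32gd-2d+3e$, and use $\delta(g,d)\geq d(g-2d)/2$. The coefficient of $g$ is then $d-2e\leq0$. Putting $g=\frac43$ and using $\frac23d\leq e\leq d$, we get
\[
R\leq-\tfrac23d+\tfrac13e+2de+d^2-\tfrac72e^2\leq-\tfrac13d+\tfrac79d^2\leq0 .
\]

Now suppose that $3e\leq2d$, and put $r=g-2d+3e\leq g$. If $r\leq0$, take $t_1=0$; the bracket equals $r$, and so $R\leq0$. Otherwise take $t_1=\min(r,2)$. The bracket is at most $r(d+3e)/2$, so
\[
R\leq\tfrac12d(g-2d)-\delta(g,d)+\tfrac12e\big(2e-(g-d)\big).
\]
This is at most $0$ if $g-d\geq2e$. If not, then $g-d\leq\frac12$ and $d\geq\frac56$, and it is at most $-\frac5{36}+\frac1{16}<0$.

\medskip\noindent\textbf{Case 5: $e\leq\frac14$ and $c\leq g\leq\frac43$.}
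Let $Z$ be the minimum over $t'$ of $(\frac32t'-2Y)d+U(f,t')$. Then
\begin{equation}\label{Z}
Z\leq2de-e\qquad\text{and}\qquad Z\leq-\tfrac{13}{18}e+\tfrac89e^2 .
\end{equation}
For the first bound take $t'=\min(f,\frac43)$, so that the maximum in $U$ is $0$. If $f\geq\frac43$ this gives $Z\leq2de-\frac76e$. If $f\leq\frac43$, using $d\geq e$, it gives $Z\leq2de-\frac12e(1+f)$. For the second bound take $t'=\min(f,\frac43Y)$. If $f\geq\frac43Y$, use Lemma \ref{Ubounds}(c). Otherwise $d\geq e$ gives $Z\leq-e+2e^2$, which is at least as strong.

Suppose that $d\geq Y/3$. Choose $s$ and $t$ as in Case 1, so that $R\leq Z+4\delta_e+J$ and \eqref{J} holds, although $t$ and $\tau$ may now exceed $1$. Using \eqref{ell} with $r=1$, we get
\[
J\leq-\delta_e-\tfrac16Y^2+(\tau-1)(g-1)+(t-g)_+(1-\tfrac t2).
\]
Here $\tau-1\leq\frac29(1-4e)$. The last two terms total at most $\frac2{27}(1-4e)$ if $t\leq g$, and at most $\frac12(t-1)$ if $t>g$. Both quantities are at most $\frac19(1-4e)$. The second bound in \eqref{Z} now gives $18R\leq-1+12e-41e^2<0$.

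Finally, suppose that $d\leq Y/3$, and take $t=t_0$. Since $V(g,t)=U(g,t)$ here, \eqref{N2} and Lemma \ref{Ubounds}(b) give
\[
R\leq Z+\tfrac32e-\tfrac72e^2-\tfrac12d(1-2d).
\]
If $d\geq\frac15$, then by concavity $\frac12d(1-2d)\geq\min\big(\frac3{50},\frac1{18}Y(1+2e)\big)$. The other terms total at most $\frac79e-\frac{47}{18}e^2$. This is at most $\frac{49}{846}<\frac3{50}$, and it is less than $\frac1{18}Y(1+2e)$ because $45e^2-13e+1>0$.

If $d\leq\frac15$, the first bound in \eqref{Z} gives $R\leq(\frac12+2d)e-\frac72e^2-\frac12d+d^2$. For $d\leq\frac1{10}$ this increases with $e\in[0,d]$, and equals $-\frac12d^2$ at $e=d$. For $\frac1{10}\leq d\leq\frac15$, its maximum over $e$ is $\frac1{14}(18d^2-5d+\frac14)<0$.

\medskip
This proves Lemma \ref{point}, and with it Theorem \ref{main}. \qed

\section{Equations with large coefficients}\label{s5}

\begin{proof}[Proof of Theorem \ref{rate}]
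Put $F(A,B)=\min\big(\frac14AB,\frac12A^2,\frac12B^2\big)$. We claim that
\[
\Phi(A,B,C)\leq F(A,B)+F(B,C)+F(C,A).
\]
Assume $A\leq B\leq C$. If $C\leq2A$, the right side is $\frac14(AB+BC+CA)$, and the claim follows from \eqref{phi}. If $C\geq2A$, the right side is at least $\frac12(A^2+B^2)$ when $C\geq2B$, at least $A^2+\frac14B^2$ when $2A\leq B\leq C\leq 2B$, and at least $\frac12A^2+\frac34AB$ when $B\leq2A$ and $C\leq2B$. Each of these is at least $AB\geq\Phi$.

Let $f:\Z/q\Z\to[0,\infty)$ have $|f|=1$, and put $s(u)=\log_Mf(u)$ on its support. Any two of the $u_i$ leave at most $|a_l|$ choices for the third, $u_l$. So, for the coefficients $(1,M,M^4)$, the left side of the hypothesis of Proposition \ref{reduce} is at most
\[
\frac14\sum_{D\in\{1,3,4\}}\sum_{u,v}f(u)f(v)\min\big(1,\,2M^{-|s(u)-s(v)-D|}\big).
\]
Join $u$ and $v$ if $|s(u)-s(v)|$ is at distance less than $\frac13$ from $\{1,3,4\}$. In a clique, the rounded differences add exactly. A clique of size four would therefore give four integers with all differences in $\{1,3,4\}$, which is impossible. By the Motzkin--Straus inequality \cite{MS}, the sum of $f(u)f(v)$ over the edges is at most $\frac13$.

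Each edge accounts for exactly one term with $|s(u)-s(v)-D|<\frac13$, so these terms contribute at most $\frac1{12}$. The others contribute at most $\frac14\cdot3\cdot2M^{-1/3}$, and Proposition \ref{reduce} completes the proof.
\end{proof}

\end{document}
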